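\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}

\title[Bases of dilations and translations of a positive function]
{Bases of dilations and translations generated by a positive function}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We construct a positive infinitely differentiable function $\psi$ with $\int_\R\psi(t)\,dt=1$ such that the full system of its dyadic dilations and translations $2^{j/2}\psi(2^jt-k)$, $j,k\in\Z$, is a Schauder basis in $L_2(\R)$. Thus, the generator of a wavelet basis needs neither a vanishing moment nor a change of sign, and the redundancy present in the representation theorems for generators with nonzero mean can disappear completely. The function $\psi$ is $O(|t|^{-1}\log^8|t|)$ at infinity, which is optimal up to the exponent of the logarithm. In contrast, in a separable symmetric space on $[0,1]$ no subsystem of the dilations and translations of a function with nonzero mean is a basis.
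\end{abstract}

\maketitle

\section{Introduction}\label{Intro}

Let $\psi$ be a function on the real line and let
$$
\psi_{j,k}(t):=2^{j/2}\psi(2^jt-k),\qquad j,k\in\Z,
$$
be the system of its dyadic dilations and translations. The theory of expansions in such systems splits into two parts, according to whether the condition
\begin{equation}\label{mean}
\int_\R\psi(t)\,dt\ne0
\end{equation}
holds. Generators with zero mean produce bases: the Haar system, its perturbations (see e.g. \cite{AT2}), and wavelets. Generators satisfying \eqref{mean} produce representing systems, in which every function has some convergent expansion. This was proved for $L_p[0,1]$, $1\le p<\infty$, by Filippov and Oswald \cite{FO}. Astashkin and Terekhin \cite{AT} extended the result to all separable symmetric spaces $X$ on $[0,1]$, for generators from the multiplicator space $\mathscr M(X)$. On the line, Bui and Laugesen \cite{BL1}, \cite[Theorem~2]{BL2} proved that, under \eqref{mean} and the periodization condition
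\begin{equation}\label{period}
\sum_{k\in\Z}|\psi(\cdot-k)|\in L_p[0,1],
\end{equation}
each tail $\{\psi_{j,k}\}_{j\ge j_0,\,k\in\Z}$ is complete in $L_p(\R)$, $1\le p<\infty$, and even represents every function. For $p=2$, see also \cite{Ter}. In all these results one may discard any finite number of scales, so the expansions are very far from being unique.

The aim of this paper is to decide whether this redundancy is forced by condition \eqref{mean} itself. In other words, can a function with nonzero mean, in particular a positive one, generate a basis? On the unit interval the answer is negative, even if we are allowed to pass to a subsystem (see Proposition~\ref{interval}).

Our main result, Theorem~\ref{main}, gives an affirmative answer on the line. There is a positive function $\psi\in C^\infty(\R)$ with integral $1$ such that the whole system $\{\psi_{j,k}\}_{j,k\in\Z}$ is a Schauder basis in $L_2(\R)$. Within each scale the translations are taken in the natural order, and the scales may be interleaved arbitrarily. It follows that the Filippov--Oswald theorem fails on the line for positive, smooth, bounded and integrable generators. In particular, for $p=2$ condition \eqref{period} in the theorem of Bui and Laugesen cannot be weakened to $\psi\in L_1\cap L_2$ (see Corollary~\ref{incomplete}).

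The existence of a nonnegative basis is a delicate matter even when no structure is prescribed. Such a basis in $L_p$ is never unconditional \cite{PS}. The first examples were given by Johnson and Schechtman \cite{JS} in $L_1$ and by Freeman, Powell and Taylor \cite{FPT} in $L_2$. Recently, Freeman, Liehr and Taylor \cite{FLT} found nonnegative bases in all spaces $L_p(\R)$, $1\le p<\infty$. For $2\le p<\infty$ they also found bases of translations of one function along a specially chosen sequence. Their generator is not integrable, and it is obtained nonnegative for $p>2$. In our problem the dilations and translations are fixed in advance and all of them must be used. To our knowledge, no nonnegative generator of such a basis was known, even without the requirements of integrability and smoothness.

We look for $\psi$ in the form $\widehat\psi=\mu\widehat\vartheta$, where $\vartheta$ generates a Riesz basis and $\mu^2$ is a periodic Muckenhoupt weight. The use of such weights for conditional bases of translations is well known \cite{HP,NS}. Since $\widehat\psi(0)\ne0$, the factor $\mu$ has to be unbounded near the origin. We achieve this by putting higher and higher positive spikes, given by Riesz products, into the tails of $\psi$. The main work is to build an orthonormal wavelet adapted to these spikes (Theorem~\ref{onw}). Its Fourier transform jumps at a very thin set of frequencies. By letting $\mu$ vanish on this set away from the origin, we make the oscillating part of $\psi$ decay so fast that a harmless positive term dominates it.

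The Appendix treats the unit interval and discusses the sharpness of Theorem~\ref{main}.

\section{Preliminaries}\label{Prel}

We work with complex scalars. A basis of real functions in the complex space $L_2$ is, clearly, a basis in the real one. The notation $A\asymp B$ means that $A/B$ lies between two positive constants.

\textbf{2a. Fibers and the synthesis operator.}
Functions on $\T=\R/\Z$ are regarded as $1$-periodic functions on $\R$, and $|\xi|_\T$ is the distance from $\xi$ to $\Z$. We put $\widehat f(\xi)=\int_\R f(t)e^{-2\pi it\xi}\,dt$. For a periodic function $g$, its Fourier coefficients are denoted by $\widehat g(l)$. The \textit{fiber} of $f\in L_2(\R)$ at $\xi$, $|\xi|<1/2$, is the sequence
$$
[f](\xi):=\{\widehat f(\xi+l)\}_{l\in\Z}\in\ell^2 .
$$

Let $\varXi=\big(\bigoplus_{j\in\Z}L_2(\T)\big)_{\ell^2}$ and $e_k(\xi)=e^{-2\pi ik\xi}$. Denote by $e_{j,k}\in\varXi$ the element with $e_k$ in the $j$-th place and zeros elsewhere. The \textit{synthesis operator} of $f\in L_2(\R)$ is defined by $S_fe_{j,k}=f_{j,k}$. If it extends to a bounded operator $S_f:\varXi\to L_2(\R)$, then
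\begin{equation}\label{synth}
\widehat{S_fh}(\xi)=\sum_{j\in\Z}2^{-j/2}h_j(2^{-j}\xi)\widehat f(2^{-j}\xi),\qquad h=\{h_j\}\in\varXi .
\end{equation}
We call $f$ an \textit{orthonormal} (resp. \textit{Riesz}) \textit{wavelet} if $S_f$ is unitary (resp. an isomorphism onto $L_2(\R)$).

\begin{lemma}\label{bessel}
Let $f\in L_2(\R)$ and let $\widehat f$ vanish outside a measurable set $E$.

$(a)$ If the sets $2^jE$, $j\in\Z$, are pairwise disjoint, then
$$\|S_f\|\le\operatorname*{ess\,sup}_\xi\|[f](\xi)\|_{\ell^2}.$$

$(b)$ If $E\subset[-1/2,1/2]$, then $\|S_f\|^2\le\operatorname*{ess\,sup}_\xi\sum_{j\in\Z}|\widehat f(2^j\xi)|^2$.
\end{lemma}

\begin{proof}
The number $\|S_f\|^2$ is the best constant $C$ in the inequality $\sum_{j,k}|\langle x,f_{j,k}\rangle|^2\le C\|x\|_2^2$. By the Parseval identity,
$$
\sum_{k\in\Z}|\langle x,f_{0,k}\rangle|^2=\int_{-1/2}^{1/2}\big|\langle[x](\xi),[f](\xi)\rangle\big|^2\,d\xi .
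$$
In case $(a)$ this does not exceed $\operatorname{ess\,sup}\|[f](\xi)\|^2_{\ell^2}\int_E|\widehat x|^2$. In case $(b)$ it equals $\int_\R|\widehat x|^2|\widehat f|^2$. It remains to rescale and to sum over $j$.
\end{proof}

\textbf{2b. Muckenhoupt weights and conditional bases.}
A weight $w$ on $\T$ belongs to the class $A_2$ if $\sup_Q|Q|^{-2}\int_Qw\int_Qw^{-1}<\infty$, where $Q$ runs over all arcs. Then, by the theorem of Hunt, Muckenhoupt and Wheeden \cite{HMW}, the sequence $e_0,e_1,e_{-1},e_2,e_{-2},\dots$ is a Schauder basis in $L_2(\T,w)$.

\begin{definition}
An enumeration of the pairs $(j,k)\in\Z^2$ is called admissible if, for every fixed $j$, the indices $k$ appear in the order $0,1,-1,2,-2,\dots$
\end{definition}

\begin{lemma}\label{weight}
Let $\vartheta$ be a Riesz wavelet, let $\mu\ge0$ be a periodic function with $\mu^2\in A_2$, and let $\widehat\psi=\mu\widehat\vartheta$. Then $\{\psi_{j,k}\}$ is a Schauder basis in $L_2(\R)$ in every admissible enumeration. Moreover, if $x=\sum_{j,k}c_{j,k}\psi_{j,k}$, then
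\begin{equation}\label{scales}
\|x\|_2^2\asymp\sum_{j\in\Z}\Big\|\sum_{k\in\Z}c_{j,k}\psi_{j,k}\Big\|_2^2 .
\end{equation}
\end{lemma}

\begin{proof}
The functions $\mu e_0,\mu e_1,\mu e_{-1},\dots$ form a basis in $L_2(\T)$. For an admissible enumeration, each partial sum projection of the complete system $\{\mu e_{j,k}\}$ in $\varXi$ is an orthogonal sum of partial sum projections of this basis. Hence these projections are uniformly bounded, and $\{\mu e_{j,k}\}$ is a basis in $\varXi$. By \eqref{synth}, the isomorphism $S_\vartheta$ takes $\mu e_{j,k}$ to $\psi_{j,k}$, and both assertions follow.
\end{proof}

\textbf{2c. Scaling functions.}
We shall use the following classical result (see \cite[Chapter~7, Theorem~5.2, and Chapter~2, Proposition~2.13]{HW}).

\begin{proposition}\label{mra}
Suppose that $\varphi\in L_2(\R)$ and a measurable periodic function $m_0$ satisfy, for a.e. $\eta$,
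$$
\sum_{l\in\Z}|\widehat\varphi(\eta+l)|^2=1,\qquad
\lim_{j\to\infty}|\widehat\varphi(2^{-j}\eta)|=1,\qquad
\widehat\varphi(2\eta)=m_0(\eta)\widehat\varphi(\eta).
$$
Then, for every measurable periodic function $\nu$ with $|\nu|=1$, the formula $\widehat\theta(\eta)=\nu(\eta)e^{\pi i\eta}\,\overline{m_0((\eta+1)/2)}\,\widehat\varphi(\eta/2)$ defines an orthonormal wavelet.
\end{proposition}

\textbf{2d. Riesz products.}
For $i,n\ge1$ we set
$$
\lambda_i=16^{i^2}+16^{i^2+i},\qquad D_n=4(n^2+n+2),\qquad b_n=\frac{2^{D_n}-1}{3},
$$
$$
\varGamma_n=\Big\{\sum_{i=1}^n\epsilon_i\lambda_i:\ \epsilon_i\in\{-1,0,1\}\Big\},\qquad \varOmega_n=b_n+\varGamma_n .
$$
In base $16$ the number $b_n$ has $D_n/4$ digits, all equal to $5$. The positions $i^2$ and $i^2+i$, $1\le i\le n$, are distinct, and none of them is the first or the last one. Therefore each $l\in\varOmega_n$ has $D_n/4$ digits from the set $\{4,5,6\}$, and its first and last digits equal $5$. In particular, the $3^n$ sums in $\varGamma_n$ are distinct even numbers, and the sets $\varOmega_n$ are pairwise disjoint sets of odd numbers.

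Consider the nonnegative trigonometric polynomials
$$
R_n(t)=\prod_{i=1}^n(1+\cos2\pi\lambda_it),\qquad g_n(t)=(1+\cos2\pi b_nt)R_n(t).
$$
We have $\widehat R_n(\sum\epsilon_i\lambda_i)=2^{-\sum|\epsilon_i|}$, whence $\|R_n\|_{L_2(\T)}^2=(3/2)^n$. The spectrum of $g_n$ is $\varGamma_n\cup\varOmega_n\cup(-\varOmega_n)$. The sequence
$$
v_n(l):=(2/3)^{n/2}\widehat R_n(l-b_n),\qquad l\in\Z,
$$
is a nonnegative unit vector in $\ell^2$ with support $\varOmega_n$. It follows that
\begin{equation}\label{gn}
\widehat g_n(0)=1,\qquad\|\widehat g_n\|_{\ell^2}\le2(3/2)^{n/2},\qquad
\langle\widehat g_k,v_n\rangle=\tfrac12(3/2)^{n/2}\delta_{kn}.
\end{equation}

\begin{lemma}\label{digits}
$(a)$ If $l\in\varOmega_n$ and $|\xi|\le1/64$, then $0<2^{-D_n}(l+\xi)<1/2$ and
$$
|2^{-j}(l+\xi)|_\T\ge1/32,\qquad 1\le j\le D_n .
$$

$(b)$ Let $E$ be the set of all numbers $l+\xi$, where $|\xi|\le1/64$ and $l\ne0$ belongs to the spectrum of some $g_n$. Then the sets $2^jE$, $j\in\Z$, are pairwise disjoint.
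\end{lemma}

\begin{proof}
$(a)$ Put $\eta=l+\xi$. All hexadecimal digits of the integer part of $\eta$ belong to $\{4,5,6\}$. So, for $1\le s\le D_n/4$, the fractional part of $16^{-s}\eta$ lies in $[1/4,7/16)$. Taking $s=D_n/4$, we get the first claim. If $4s\le j\le4s+3$ and $s\ge1$, then $1/4\le|16^{-s}\eta|_\T\le8|2^{-j}\eta|_\T$. If $j\le3$, then $|2^{-j}\eta|_\T\ge(1-|\xi|)/8$, because $l$ is odd.

$(b)$ By the mantissa of $\eta\ne0$ we mean the number of the form $2^s|\eta|$, $s\in\Z$, lying in $[1,2)$. Let $\eta=l+\xi\in E$. If $l\in\varGamma_n$ and $i$ is the largest index with $\epsilon_i\ne0$, then
$$
\big||\eta|-\lambda_i\big|\le1+\sum_{k<i}\lambda_k\le\frac{16^{i^2}}{15}.
$$
In this case the mantissa equals $16^{-i^2-i}|\eta|$ and belongs to the interval $1+16^{-i}[14/15,16/15]$. These intervals are pairwise disjoint and lie in $(1,16/15]$. Hence the mantissa determines $i$, and therefore $|\eta|$. If $l\in\pm\varOmega_n$, then the mantissa belongs to $[5/4,3/2)$, since the first digit is $5$.

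Assume that $\eta\in E$ and $2^j\eta\in E$ for some $j\ge1$. These points have the same mantissa, so $2^j\eta=\pm(l+\xi)$ with $l\in\varOmega_n$ and $|\xi|\le1/64$. By $(a)$, either $|\eta|_\T\ge1/32$ or $|\eta|<1/2$. Both contradict the fact that $\eta\in E$.
\end{proof}

\section{An orthonormal wavelet with prescribed fibers}\label{Wavelet}

Put $L_n=\lfloor(11/10)^n\rfloor$, $r_n=2^{-L_n}$ and $\sigma=6/5$. We fix $n_0$ so large that $r:=r_{n_0}\le1/64$, $r_{n+1}\le r_n/4$ for $n\ge n_0$, and
\begin{equation}\label{dini}
\sum_{n\ge n_0}(L_{n+1}+1)\sigma^{-2n}\le10^{-9}.
\end{equation}
From now on $n\ge n_0$. We split $(0,r)$ into the intervals
$$
Z_{n_0}=[r_{n_0+1}/2,r),\qquad Z_n=[r_{n+1}/2,r_n/2),\quad n>n_0 .
$$

\begin{theorem}\label{onw}
There exist an orthonormal wavelet $\theta$, with $\widehat\theta$ real and even, and a closed set $K=-K\subset\T$, containing $0$ and $1/2$, with the following properties.

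(i) $[\theta](\xi)=v_n$ for $\xi\in Z_n$.

(ii) $2K\subset K$, and the nonzero points of $K\cap(-1/32,1/32)$ are $\pm2^{-s}$, $s\ge6$. For every $\gamma>0$ and $N\in\mathbb N$ the set $K$ can be covered by $C_\gamma2^{\gamma N}$ arcs of length $2^{-N}$.

(iii) On each component $I$ of $\T\setminus K$ the fiber $[\theta](\xi)$ equals a constant vector $w_I$. For all $q\ge0$ and $\gamma>0$,
$$
\sum_{l\in\Z}(1+|l|)^q|w_I(l)|\le C_{q,\gamma}|I|^{-\gamma}.
$$
\end{theorem}

\begin{proof}
We modify the Shannon scaling function on a small set of fibers. The squares of the values of the new filter will be conditional probabilities (for this point of view on filters, see \cite{DGH}).

For $1\le j\le D_n$ and $l\in\Z$ let
$$
p_{n,j}(l):=\sum_{l'\equiv l\ (\mathrm{mod}\ 2^j)}v_n(l')^2 .
$$
If $p_{n,j}(l)>0$, the images in $\T$ of the intervals $\pm2^{-j}(Z_n+l)$ will be called \textit{special arcs} of index $n$ and level $j$. Let $Y$ be the union of all special arcs, regarded also as a periodic subset of $\R$. By Lemma~\ref{digits}$(a)$,
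\begin{equation}\label{far}
|\eta|_\T\ge1/32>r,\qquad\eta\in Y.
\end{equation}
Doubling maps a special arc of level $j\ge2$ onto one of level $j-1$, and an arc of level $1$ onto $\pm Z_n$. Hence the level of a point $\eta\in Y$ is the least $j$ such that $|2^j\eta|_\T<r$. Consequently, each real $\eta\in Y$ has a \textit{unique} representation
$$
\eta=\pm2^{-j}(\xi+l),\qquad\xi\in Z_n,\quad1\le j\le D_n,\quad l\in\Z,\quad p_{n,j}(l)>0 .
$$
For such $\eta$ we put $\widehat\varphi(\eta):=v_n(l)p_{n,j}(l)^{-1/2}$. Outside $Y$ we put $\widehat\varphi:=\chi_{(-1/2,1/2)}$. The function $\widehat\varphi$ is even, almost all fibers of $\varphi$ are unit vectors, and $\widehat\varphi=1$ near the origin by \eqref{far}. Note that on special arcs of the last level $j=D_n$ we still have $\widehat\varphi=\chi_{(-1/2,1/2)}$. Indeed, by Lemma~\ref{digits}$(a)$, the corresponding residue class contains a single $l\in\varOmega_n$, and $0<2^{-D_n}(\xi+l)<1/2$.

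Next, we define an even periodic function $m_0$. Suppose first that $2\eta$ lies on a special arc of index $n$ and level $j<D_n$, so that $\eta=\pm2^{-j-1}(\xi+l)$ with $\xi\in Z_n$. Then we set
$$
m_0(\eta):=\big(p_{n,j+1}(l)/p_{n,j}(l)\big)^{1/2}.
$$
For all remaining $\eta$ we set $m_0(\eta)=1$ if $|\eta|_\T<1/4$, and $m_0(\eta)=0$ otherwise.

Let us check that $\widehat\varphi(2\eta)=m_0(\eta)\widehat\varphi(\eta)$ a.e. In the first case, both sides vanish if $p_{n,j+1}(l)=0$, and otherwise both are equal to $v_n(l)p_{n,j}(l)^{-1/2}$. In the remaining case $\widehat\varphi(2\eta)=\chi_{(-1/4,1/4)}(\eta)$, and it suffices to show that $\eta\notin Y$ when $|\eta|_\T<1/4$. This is true, because points of level at least $2$ fall under the first case, while points of level $1$ satisfy $|\eta|_\T>1/4$.

By Proposition~\ref{mra}, with $\nu(\xi)=-e^{-\pi i\xi}$ for $|\xi|<1/2$, the formula
\begin{equation}\label{theta}
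\widehat\theta(\xi+l):=(-1)^{l+1}m_0\Big(\frac{\xi+l+1}2\Big)\widehat\varphi\Big(\frac{\xi+l}2\Big),\qquad|\xi|<1/2,\quad l\in\Z,
\end{equation}
defines an orthonormal wavelet. Clearly, $\widehat\theta$ is real and even. If $\xi\in Z_n$, then $\xi\notin Y$, so that $m_0(\xi/2)=1$ and $m_0((\xi+1)/2)=0$. Moreover, $p_{n,1}(l)=1$ for odd $l$. Thus, \eqref{theta} gives $(i)$.

Let $K$ be the closure in $\T$ of the set consisting of the points $\pm2^{-s}$, $s\ge0$, and
\begin{equation}\label{points}
\pm2^{-j}(l+2^{-s}),\qquad l\in\varOmega_n,\quad1\le j\le D_n,\quad s\ge6,\quad n\ge n_0 .
\end{equation}
Then $2K\subset K$, and the description of $K$ near the origin follows from Lemma~\ref{digits}$(a)$. To estimate the covering numbers, we write a point \eqref{points}, up to sign, as
$$
\frac{2^{D_n-j}}3-\frac{2^{-j}}3+2^{-j-s}+2^{-j}\sum_{i=1}^n\epsilon_i\lambda_i .
$$
Modulo $1$ the first term equals $1/3$ or $2/3$. Up to an error of $2^{-N}$, each of the next two terms takes at most $N+1$ values. The last term is a signed sum of distinct powers $2^{\tau-j}$, where $\tau$ belongs to the sequence $4,8,16,24,36,\dots$ formed by the numbers $4i^2$ and $4i^2+4i$. The powers with $\tau\ge j$ are integers, and those with $\tau<j-N$ contribute at most $2^{-N}$. Since the $k$-th gap of this sequence is at least $2k$, no more than $\sqrt N+1$ powers remain. Therefore $K$ can be covered by $C(N+1)^2(2N+1)^{\sqrt N+1}$ arcs of length $2^{-N}$, and $(ii)$ is proved.

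It remains to prove $(iii)$. The endpoints of the intervals $\pm Z_n$ and of the special arcs belong to $K$. So a component $I$ is either contained in one of these arcs or disjoint from all of them. By symmetry we may assume that $I\subset(0,1/2)$.

Suppose that $I$ is disjoint from all these arcs. Then, for $\xi\in I$, none of the points $\xi$, $\xi/2$, $(\xi+1)/2$ belongs to $Y$. By \eqref{theta}, the only nonzero entry of $[\theta](\xi)$ is $\widehat\theta(\xi-1)=1$. If $I\subset Z_n$, then the fiber is constant by $(i)$.

Finally, let $I$ lie on a special arc of index $n$ and level $j$. This arc contains neither $0$ nor $1/2$. By the characterization of the level given above, each of its two preimages under doubling is either a special arc of index $n$ and level $j+1$ or is disjoint from $Y$. Hence both $\widehat\varphi$ and $m_0$ are constant on each interval $(I+l)/2$, $l\in\Z$, and the fiber \eqref{theta} is constant on $I$.

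In the last two cases $w_I$ is a unit vector supported in $\{l:|l|\le2^{D_n+2}\}$, and $|I|\le2^{-L_n}$. Since $D_n/L_n\to0$, the estimate in $(iii)$ follows.
\end{proof}

The function $\widehat\theta$ has jumps, so $\theta$ is not integrable. The next lemma shows that this can be repaired by a Muckenhoupt weight. Let $d(\xi):=\operatorname{dist}(\xi,K)$.

\begin{lemma}\label{decay}
There is an even periodic function $\omega\asymp d^{1/3}$ such that $\omega^2\in A_2$ and the function $G$, defined by $\widehat G=\omega\widehat\theta$, is real, even, infinitely differentiable, and satisfies
$$
|G(t)|\le C(1+|t|)^{-7/6},\qquad t\in\R .
$$
\end{lemma}

\begin{proof}
By Theorem~\ref{onw}$(ii)$, the set $\{d<2^{-N}\}$ has measure at most $3C_\gamma2^{(\gamma-1)N}$. Hence $K$ is a null set and $d^{-\alpha}\in L_1(\T)$ for all $\alpha<1$. Integrating $d^{-11/12}$ over the components $I$ of $\T\setminus K$, we obtain
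\begin{equation}\label{gaps}
\sum_I|I|^{1/12}<\infty .
\end{equation}

Let us show that $d^{2/3}\in A_2$. If $Q$ is an arc with $\operatorname{dist}(Q,K)\ge|Q|$, then $\max_Qd\le2\min_Qd$. Otherwise $d\le2|Q|$ on $Q$. Choose $s\ge0$ with $2^{-s-1}<|Q|\le2^{-s}$. From $2K\subset K$ it follows that $d(2^s\xi)\le2^sd(\xi)$, and so
$$
\int_Qd^{-2/3}\le2^{2s/3}\int_Qd(2^s\xi)^{-2/3}\,d\xi\le2^{-s/3}\int_\T d^{-2/3}\le C|Q|^{1/3}.
$$
In both cases the $A_2$-condition holds.

Let $\beta(u)=(1-u^2)_+^{1/3}$. The Fourier transform of $\beta$ is a constant multiple of $|t|^{-5/6}J_{5/6}(2\pi|t|)$, and hence it is $O((1+|t|)^{-4/3})$ \cite[Chapter~IV, \S\S\,3--4]{SW}. On a component $I=(c-h,c+h)$ we put $\omega(\xi):=h^{1/3}\beta((\xi-c)/h)$, and on $K$ we put $\omega:=0$. Then $d\le\omega^3\le2d$.

For every $l\in\Z$ the modulus of the inverse Fourier transform of $\omega\chi_{I+l}$ does not exceed
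$$
Ch^{4/3}(1+h|t|)^{-7/6}\le C|I|^{1/6}(1+|t|)^{-7/6}.
$$
Now, $\widehat G=\sum_I\sum_lw_I(l)\,\omega\chi_{I+l}$. The desired estimate follows from Theorem~\ref{onw}$(iii)$, with $q=0$ and $\gamma=1/12$, and from \eqref{gaps}. Using all $q\ge0$, we see in the same way that $\int(1+|\eta|)^q|\widehat G(\eta)|\,d\eta<\infty$, whence $G\in C^\infty$. Finally, $G$ is real and even, because so is $\widehat G$.
\end{proof}

\section{A basis of dilations and translations of a positive function}\label{Basis}

We are now ready to prove the main result of the paper.

\begin{theorem}\label{main}
There exists an even function $\psi\in C^\infty(\R)$ such that
\begin{equation}\label{bound}
\int_\R\psi(t)\,dt=1,\qquad0<\psi(t)\le C\,\frac{\log^8(2+|t|)}{1+|t|},\quad t\in\R,
\end{equation}
and the system $\{\psi_{j,k}\}_{j,k\in\Z}$ is a Schauder basis in $L_2(\R)$ in every admissible enumeration. The expansions in this basis satisfy \eqref{scales}.
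\end{theorem}

\begin{proof}
It suffices to construct such a function with a finite integral and then to normalize it.

\textit{Step 1. Definition of $\psi$.} Consider the Fej\'er kernels
$$
a_n(t)=r_n\Big(\frac{\sin\pi r_nt}{\pi r_nt}\Big)^2,\qquad\widehat a_n(\xi)=(1-|\xi|/r_n)_+ .
$$
Let $\rho=\sqrt{24/25}$, so that $\rho\sqrt{3/2}=\sigma$ and $(1-\rho)^{-1}\le50$. We put
$$
F(t):=\sum_{n\ge n_0}\rho^na_n(t)g_n(t)\ge0 .
$$
Since $\int_\R a_ng_n=1$ and $a_ng_n\le2^{n+1}r_n$, this series converges both in $L_1$ and uniformly. Its fibers are
\begin{equation}\label{Ffiber}
[F](\xi)=\sum_{k\ge n_0}\rho^k\,\widehat a_k(\xi)\,\widehat g_k .
\end{equation}
We have $F\in C^\infty$, because for every $q\ge0$
$$
\int_\R|\eta|^q|\widehat F(\eta)|\,d\eta\le\sum_n2^{qD_n}2^{n+1}r_n<\infty .
$$

For large $|t|$, let $m$ be the least index with $r_m\le1/|t|$. Then $(11/10)^m\le C\log|t|$. Since $a_n(t)\le\min(r_n,1/|t|)$, $r_{n+1}\le r_n/4$ and $2<(11/10)^8$, we get
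$$
F(t)\le\sum_{n\le m}\frac{2^{n+1}}{|t|}+\sum_{n>m}2^{n+1}r_n\le\frac{C2^m}{|t|}\le\frac{C'\log^8|t|}{|t|}.
$$

Let $\omega$ and $G$ be as in Lemma~\ref{decay}. The convolution of $(1+|t|)^{-7/6}$ with the Fej\'er kernel having the spectrum $[-r/2,r/2]$ is comparable with $(1+|t|)^{-7/6}$. Multiplying it by a large constant, we obtain an even function $H\in C^\infty$ such that
$$
|G(t)|<H(t)\le C(1+|t|)^{-7/6},\qquad\operatorname{supp}\widehat H\subset[-r/2,r/2].
$$
We set
$$
\psi:=F+\varepsilon(G+H),\qquad\varepsilon:=\|H\|_1^{-1}.
$$
This function is even, smooth and integrable, and it satisfies the pointwise inequalities in \eqref{bound}. It remains to write $\widehat\psi$ in the form required by Lemma~\ref{weight}.

\textit{Step 2. The weight.} Define a periodic function $\kappa$ by $\kappa(\xi):=\langle[F](\xi),[\theta](\xi)\rangle$. It is even and vanishes for $r\le|\xi|<1/2$. By \eqref{gn}, \eqref{Ffiber} and Theorem~\ref{onw}$(i)$,
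\begin{equation}\label{kappa}
\kappa(\xi)=\tfrac12\sigma^n\,\widehat a_n(\xi),\qquad|\xi|\in Z_n .
\end{equation}
We put $\mu:=\kappa+\varepsilon\omega$ and claim that $\mu^2\in A_2$.

If $|\xi|<7r/8$ and $|\xi|\in Z_n$, then $\widehat a_n(\xi)\ge1/8$ and $\log(1/|\xi|)\asymp(11/10)^n$. Since $\omega$ is bounded,
$$
\mu(\xi)\asymp\log^c(1/|\xi|),\qquad|\xi|<7r/8,
$$
where $c=\log\sigma/\log(11/10)$. If $3r/4<|\xi|<r$, then $d(\xi)=r-|\xi|$ by Theorem~\ref{onw}$(ii)$, and \eqref{kappa} gives $\kappa(\xi)\le Cd(\xi)\le C'\omega(\xi)$. Therefore
$$
\mu(\xi)\asymp\omega(\xi),\qquad|\xi|_\T>3r/4 .
$$
Both $\log^{2c}(1/|\xi|_\T)$ and $\omega^2$ belong to $A_2$, and the two open arcs considered cover $\T$. Hence the $A_2$-condition for $\mu^2$ holds on all sufficiently short arcs. On the other arcs it holds because $\mu^{\pm2}\in L_1(\T)$.

\textit{Step 3. Decomposition of $\widehat\psi/\mu$.} Let $\widehat F_0:=\widehat F\chi_{(-1/2,1/2)}$, and define $u$ and $z$ by
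$$
\widehat u=\frac{\widehat F-\widehat F_0-\kappa\widehat\theta}\mu,\qquad
\widehat z=\frac{\widehat F_0+\varepsilon\widehat H}\mu .
$$
Since $\widehat G=\omega\widehat\theta$, we have $\widehat\psi=\mu\widehat\vartheta$ with $\vartheta:=\theta+u+z$.

The fibers of $u$ and $z$ vanish for $|\xi|\ge r$. Let $|\xi|\in Z_n$. Then $\widehat a_k(\xi)=0$ for $k\ge n+2$. Also, $\widehat a_k(\xi)\le2\widehat a_n(\xi)$ for all $k\ge n_0$. Indeed, $\widehat a_n(\xi)\ge1/2$ if $n>n_0$, and $\widehat a_k\le\widehat a_{n_0}$ everywhere. So, from \eqref{gn}, \eqref{Ffiber} and \eqref{kappa} we obtain
\begin{gather}
\|[F](\xi)\|_{\ell^2}\le4\widehat a_n(\xi)\sum_{k\le n+1}\sigma^k\le60\kappa(\xi),\label{Fnorm}\\
0\le\widehat F_0(\xi)\le2\widehat a_n(\xi)\sum_{k\ge n_0}\rho^k\le200\sigma^{-n}\kappa(\xi).\label{Fzero}
\end{gather}

Moreover, $\varepsilon|\widehat H|\le1$, and $\kappa(\xi)\ge\sigma^n/4$ if $\xi$ lies in the support of $\widehat H$. Together with \eqref{Fzero}, this yields $|\widehat z(\xi)|\le204\sigma^{-n}$ for $|\xi|\in Z_n$. The function $\widehat z$ vanishes outside $(-r,r)$, and for any $\xi$ at most $L_{n+1}+1$ of the points $2^j|\xi|$, $j\in\Z$, belong to $Z_n$. By Lemma~\ref{bessel}$(b)$ and \eqref{dini},
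\begin{equation}\label{small}
\|S_z\|\le204\cdot10^{-9/2}<1/61 .
\end{equation}

For $0<|\xi|<r$ the unit vector $[\theta](\xi)$ has zero entry at $l=0$. Therefore $[u](\xi)$ is the orthogonal projection of $[F](\xi)$ onto the space of sequences that vanish at $l=0$ and are orthogonal to $[\theta](\xi)$, divided by $\mu(\xi)$. In view of \eqref{Fnorm},
\begin{equation}\label{orth}
\|[u](\xi)\|_{\ell^2}\le60,\qquad\langle[u](\xi),[\theta](\xi)\rangle=0 .
\end{equation}
The function $\widehat u$ vanishes outside the set $E$ from Lemma~\ref{digits}$(b)$. Hence, by Lemma~\ref{bessel}$(a)$, $\|S_u\|\le60$.

\textit{Step 4. The function $\vartheta$ is a Riesz wavelet.} The operator $S_\theta$ is unitary. Consider the operator $T:=S_\theta^*S_u$ on $\varXi$. Its norm need not be small, but we claim that $T^2=0$.

Let $\chi$ be the characteristic function of the set $\{\xi:|\xi|_\T<r\}$. Let $P$ be the orthogonal projection in $\varXi$ that multiplies every component by $\chi$, and define $\theta^0$ by $\widehat{\theta^0}=\chi\widehat\theta$. Since $\chi\widehat u=\widehat u$, formula \eqref{synth} gives
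$$
S_uP=S_u,\qquad S_\theta P=S_{\theta^0}.
$$
Further, $\langle u_{j,k},\theta^0_{j',k'}\rangle=0$ for all $j,k,j',k'$. For $j=j'$ this follows from \eqref{orth}. For $j\ne j'$ the Fourier transforms of these functions vanish outside the disjoint sets $2^jE$ and $2^{j'}E$, respectively. Thus $PT=S_{\theta^0}^*S_u=0$. Since $T=TP$, we get $T^2=TPT=0$.

Consequently, the operator $\mathrm{Id}+T$ is invertible, and its inverse $\mathrm{Id}-T$ has norm at most $61$. By \eqref{small}, the operator
$$
S_\vartheta=S_\theta(\mathrm{Id}+T)+S_z
$$
is an isomorphism of $\varXi$ onto $L_2(\R)$. An application of Lemma~\ref{weight} completes the proof.
\end{proof}

\begin{remark}
The representing systems in \cite{AT} are frames with respect to $\ell^1$-sums of finite-dimensional spaces. It is shown there that for such frames the coefficients cannot be given by fixed continuous linear functionals. For the system from Theorem~\ref{main} the coefficient space is an $\ell^2$-sum of copies of $L_2(\T,\mu^2)$. The coefficients are unique, they depend on $x$ linearly and continuously, and, by \eqref{scales}, the series over the scales converges unconditionally.
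\end{remark}

\begin{corollary}\label{incomplete}
There exist positive bounded functions $\psi,\psi^*\in C^\infty(\R)$, each with integral $1$, such that

(a) the system $\{\psi_{j,k}\}_{j,k\in\Z}$ is complete in $L_2(\R)$, but it loses completeness when any one of its elements is removed; in particular, none of its tails is complete;

(b) the closed linear span of $\{\psi^*_{j,k}\}_{j,k\in\Z}$ has infinite codimension in $L_2(\R)$.
\end{corollary}

\begin{proof}
Take $\psi$ from Theorem~\ref{main} and put $\psi^*(t)=2\psi(2t)$. Then $\psi^*_{j,k}=\sqrt2\,\psi_{j+1,2k}$, so the second system omits infinitely many elements of a basis.
\end{proof}

\section{Appendix}\label{App}

Here, we show that the passage from the interval to the line in Theorem~\ref{main} is necessary. Let $X$ be a separable symmetric space on $[0,1]$. Recall that the norm of $X$ is order continuous, bounded functions are dense in $X$, and $X^*=X'\subset L_1$ (see \cite[Chapter~II]{KPS}). For $f\in X$ and a dyadic interval $I=[i2^{-k},(i+1)2^{-k})\subset[0,1]$, we set $f_I(t)=f(2^kt-i)$ on $I$ and $f_I=0$ elsewhere. The weak convergence argument below is a variant of the Fej\'er lemma, as used in \cite[Lemma~1]{AT}.

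\begin{proposition}\label{interval}
Let $X$ be a separable symmetric space on $[0,1]$, and let $f\in X$, $\int_0^1f(t)\,dt\ne0$. Let $\mathscr F$ be a family of dyadic intervals such that $\{f_I\}_{I\in\mathscr F}$ is complete in $X$. Then this system remains complete after the removal of any finite number of elements. In particular, it is not a basis in any order.
\end{proposition}

\begin{proof}
For each $N$ the intervals from $\mathscr F$ of length less than $2^{-N}$ cover almost all of $[0,1]$. Otherwise, all but finitely many functions of the system would vanish on a set of positive measure, which contradicts completeness.

Fix a dyadic interval $J$ and let $2^{-N}\le|J|$. The maximal intervals $I\in\mathscr F$ with $I\subset J$ and $|I|<2^{-N}$ are pairwise disjoint and cover almost all of $J$. For $x\in X$, let $U_Nx$ be the sum of the functions $x_I$ over these intervals. It is equimeasurable with $x_J$. Hence $\|U_Nx\|_X\le\|x\|_X$, and the sum converges in $X$. We claim that
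\begin{equation}\label{fejer}
\lim_{N\to\infty}\int_0^1(U_Nx)\,y\,dt=\int_0^1x\,dt\int_Jy\,dt,\qquad x\in X,\quad y\in X'.
\end{equation}
If $y$ is a dyadic step function, we have equality for large $N$. For bounded $x$ the relation extends to all $y\in L_1$, since $\|U_Nx\|_\infty\le\|x\|_\infty$. The general case follows by approximating $x$ in $X$ by bounded functions.

Suppose that $y\in X'$ annihilates all but finitely many $f_I$, $I\in\mathscr F$. Then \eqref{fejer}, with $x=f$, shows that $\int_Jy\,dt=0$ for all dyadic $J$, and so $y=0$.
\end{proof}

\begin{remark}
Several features of Theorem~\ref{main} cannot be improved.

(a) The exponent $8$ in \eqref{bound} cannot be replaced by any number less than $-1$. Indeed, such decay implies \eqref{period}, and then all tails of the system are complete by \cite[Theorem~2]{BL2}.

(b) The basis cannot be unconditional, since its elements are nonnegative \cite{PS}.

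(c) The space $L_2(\R)$ cannot be replaced by $L_1(\R)$, because for $p=1$ condition \eqref{period} holds for every integrable function.

Our proof uses the Hilbert space structure in an essential way. We do not know whether a positive function can generate a basis of dyadic dilations and translations in $L_p(\R)$ for $1<p<\infty$, $p\ne2$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AT} S.~V.~Astashkin and P.~A.~Terekhin, \textit{Representing systems of dilations and translations in symmetric spaces}, arXiv:1903.07094.

\bibitem{AT2} S.~V.~Astashkin and P.~A.~Terekhin, \textit{Sequences of dilations and translations equivalent to the Haar system in $L^p$-spaces}, arXiv:2005.04648.

\bibitem{BL1} H.-Q.~Bui and R.~S.~Laugesen, \textit{Affine systems that span Lebesgue spaces}, J. Fourier Anal. Appl. \textbf{11} (2005), 533--556.

\bibitem{BL2} H.-Q.~Bui and R.~S.~Laugesen, \textit{Affine synthesis and coefficient norms for Lebesgue, Hardy and Sobolev spaces}, arXiv:math/0608738.

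\bibitem{DGH} V.~Dobri\'c, R.~Gundy and P.~Hitczenko, \textit{Characterizations of orthonormal scale functions: a probabilistic approach}, J. Geom. Anal. \textbf{10} (2000), 417--434.

\bibitem{FO} V.~I.~Filippov and P.~Oswald, \textit{Representation in $L_p$ by series of translates and dilates of one function}, J. Approx. Theory \textbf{82} (1995), 15--29.

\bibitem{FLT} D.~Freeman, L.~Liehr and M.~A.~Taylor, \textit{Structured coordinate systems in $L^p(\R)$}, arXiv:2610.18709.

\bibitem{FPT} D.~Freeman, A.~M.~Powell and M.~A.~Taylor, \textit{A Schauder basis for $L_2$ consisting of non-negative functions}, Math. Ann. \textbf{381} (2021), 181--208.

\bibitem{HP} C.~Heil and A.~M.~Powell, \textit{Gabor Schauder bases and the Balian--Low theorem}, J. Math. Phys. \textbf{47} (2006), 113506.

\bibitem{HW} E.~Hern\'andez and G.~Weiss, \textit{A First Course on Wavelets}, CRC Press, Boca Raton, 1996.

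\bibitem{HMW} R.~Hunt, B.~Muckenhoupt and R.~Wheeden, \textit{Weighted norm inequalities for the conjugate function and Hilbert transform}, Trans. Amer. Math. Soc. \textbf{176} (1973), 227--251.

\bibitem{JS} W.~B.~Johnson and G.~Schechtman, \textit{A Schauder basis for $L_1(0,\infty)$ consisting of non-negative functions}, Illinois J. Math. \textbf{59} (2015), 337--344.

\bibitem{KPS} S.~G.~Krein, Yu.~I.~Petunin and E.~M.~Semenov, \textit{Interpolation of Linear Operators}, Amer. Math. Soc., Providence, 1982.

\bibitem{NS} M.~Nielsen and H.~\v Siki\'c, \textit{Schauder bases of integer translates}, Appl. Comput. Harmon. Anal. \textbf{23} (2007), 259--262.

\bibitem{PS} A.~M.~Powell and A.~H.~Spaeth, \textit{Nonnegativity constraints for structured complete systems}, Trans. Amer. Math. Soc. \textbf{368} (2016), 5783--5806.

\bibitem{SW} E.~M.~Stein and G.~Weiss, \textit{Introduction to Fourier Analysis on Euclidean Spaces}, Princeton Univ. Press, Princeton, 1971.

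\bibitem{Ter} P.~A.~Terekhin, \textit{Affine synthesis in the space $L^2(\R^d)$}, Izv. Math. \textbf{73} (2009), 171--180.

\end{thebibliography}

\end{document}
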